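\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{consequence}{Consequence}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\proof}{\noindent{\sl Proof.}\ }
\title{Conditional Lie-B\"acklund symmetry and the number of
evolution equations reduced by one Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A conditional Lie-B\"acklund symmetry of order $N$ reduces an evolution
equation to $N$ ordinary differential equations. We sharpen this theorem
for equations of order $n\le N-2$, with no restriction on the
nonlinearity of the symmetry. At each moment of time the equations
reduced by one Ansatz, and their reduced systems, depend on at most
$d(N,n)$ parameters. The number $d(N,n)$ is explicit and is attained.
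This extends Lie's bound for contact symmetries to all orders $n$, and
contains Svirshchevskii's theorem on linear invariant subspaces. For
$n\ge2$, $N\ge 2n+4$ only Ans\"atze contact-equivalent to the polynomial
one attain the bound, and the next largest value is $d(N,n)-2$. As an
application, no time-independent Ansatz with more than three unknown
functions reduces a nonlinear heat equation
$u_t=u_{xx}+\alpha(t)R(u,u_x)$ with non-constant $\alpha$.
\end{abstract}

\section{Introduction}

Many exact solutions of nonlinear evolution equations come from Ans\"atze
which contain several unknown functions of time and turn the equation
into a system of ordinary differential equations (ODEs). Zhdanov
\cite{Zh} and Fokas and Liu \cite{FL} explained such reductions by
conditional Lie-B\"acklund symmetry. By the reduction theorem of
\cite{Zh}, a symmetry of order $N$ leads to $N$ ODEs. The converse is also
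true \cite{BZ}. Kunzinger and Popovych \cite{KP} showed that these
symmetries correspond to $N$-parameter families of solutions. Thus a
fixed equation has a vast supply of them, and finding them all is as hard
as solving the equation.

These theorems do not say which equations, and which systems of ODEs, can
go with a given Ansatz. For equations of order $n\ge N-1$ the answer is
due to Kamran, Milson and Olver \cite{KMO} (linear Ans\"atze) and to
Sergyeyev \cite{Se1,Se2} (nonlinear ones). Every system of $N$ ODEs
occurs, and the equations depend on arbitrary functions of $N$ variables.
For $n\le N-2$ the problem is overdetermined, and one expects only
finitely many independent solutions (cf.\ \cite{BA}). To our knowledge,
sharp results have been available in two situations.

The first is that of linear Ans\"atze. Svirshchevskii \cite{Sv,GS} proved
that they reduce a nonlinear equation only if $N\le 2n+1$, and the
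operators preserving spaces of polynomials are well understood
\cite{Sv,PoT,GKM}. The second is the case $n=1$, which concerns contact
symmetries of an ODE of order $N$. By Lie's theorem there are at most $10$
of them for $N=3$ and at most $N+4$ for $N\ge4$. The next largest numbers
are known too \cite{Ol,KeT}.

We treat all $n\le N-2$ and arbitrary smooth nonlinear Ans\"atze.
Theorem~\ref{T1} gives the sharp bound for the number of reducible
equations, and shows that the reduced system is fixed by one of its Taylor
polynomials. Theorem~\ref{T2} finds, for $N\ge2n+4$, the extremal
Ans\"atze and the second largest number. Two ideas are borrowed from the
theory of ordinary symmetries. One is the comparison with a graded model,
which goes back to Tanaka \cite{Ta}. The other is that the leading part
of a symmetry must annihilate the leading part of the curvature
\cite{KrT,KeT}. Those theorems do not apply here, since for $n\ge2$
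symmetries of order at most $n$ do not in general form a Lie algebra.

Consider the equation
\begin{equation}\label{ev}
u_t=F(t,x,u,u_1,\ldots,u_n),\qquad u_j=\p^ju/\p x^j,\quad u_0=u,
\end{equation}
and the Lie-B\"acklund vector field with the characteristic
\begin{equation}\label{eta}
\eta=u_N-G(t,x,u,u_1,\ldots,u_r),\qquad r=N-1 .
\end{equation}
All functions are real and smooth, and $F$ need not actually depend on
$u_n$.
\vskip 1.5mm

\noindent{\bf Definition 1} \cite{Zh}. Eq.(\ref{ev}) is conditionally
invariant under $\eta$ if $D_t\eta$ vanishes by virtue of (\ref{ev}), of
$\eta=0$ and of their $x$-derivatives.
\vskip 1.5mm

For $n\le r$ this condition reads $\cL F=G_t$, where
\[
\cL=D^N-\sum_{j=0}^rG_{u_j}D^j,\qquad D=D_0+G\p_{u_r},\qquad
D_0=\p_x+\sum_{j=0}^{r-1}u_{j+1}\p_{u_j}.
\]

\noindent{\bf Definition 2.} Fix $t$ and a connected open set $\Omega$ in
the space of $x,u_0,\ldots,u_r$. We denote by $S_n(\eta)$ the space of
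smooth functions $K$ on $\Omega$ such that $\cL K=0$ and $K_{u_j}=0$ for
$j>n$.
\vskip 1.5mm

In other words, $S_n(\eta)$ consists of the Lie-B\"acklund symmetries of
order at most $n$ of the ODE $\eta=0$. If two equations (\ref{ev}) are
conditionally invariant under $\eta$, then at each $t$ their right-hand
sides differ by an element of $S_n(\eta)$.

Let $u=f(t,x,\varphi_1,\ldots,\varphi_N)$ be a local general solution of
$\eta=0$, that is, the Ansatz. The functions $f_{\varphi_j}$ form a
fundamental system of the linearized ODE. Both $F[f]-f_t$ and $K[f]$ solve
this linear ODE, where the brackets mean substitution for $u$. Hence
\begin{equation}\label{red}
F[f]=f_t+\sum_jZ_j(t,\varphi)f_{\varphi_j},\qquad
K[f]=\sum_jz_j(\varphi)f_{\varphi_j}.
\end{equation}
The first formula is the reduction theorem, the reduced system being
$\dot\varphi=Z(t,\varphi)$. Adding $K$ to $F$ adds the vector field $z$
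to $Z$.

\section{Finiteness theorem}

For $0\le n\le N-2$ put
\begin{equation}\label{d}
s=N-1-n,\qquad \rho=\Bigl\lfloor\frac{N-1}{s}\Bigr\rfloor,\qquad
d(N,n)=\sum_{k=0}^{\rho}\binom{n+k}{n}(N-ks).
\end{equation}
In particular,
\[
d(N,N-2)=\binom{2N-1}{N};\qquad
\rho=1,\quad d(N,n)=N+(n+1)^2\quad\mbox{for } N\ge2n+2 .
\]
For $n=1$ these are Lie's numbers $10$ and $N+4$. The numbers (\ref{d})
also occur in projective geometry, in the bound for the span of a variety
covered by curves of given degree \cite{PiT}. We do not use that result.

\begin{theorem}\label{T1}
Let $n\le N-2$ and let $G$ be an arbitrary smooth function. Then
\begin{itemize}
\item[(i)] $\dim S_n(\eta)\le d(N,n)$, with equality for $G=0$;
\item[(ii)] an element of $S_n(\eta)$ whose Taylor series vanishes at one
point is zero;
\item[(iii)] an element of $S_n(\eta)$ is zero if its field $z$ vanishes
at one point together with the derivatives of order at most $\rho$.
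\end{itemize}
\end{theorem}

We need some notation and two lemmas. Let
$\cA=\mathbb R[x,u_0,\ldots,u_r]$, let $\cA_m$ consist of the polynomials
in $x,u_0,\ldots,u_m$, and let $\cS$ be the kernel of $D_0^N$ in $\cA$.
Let $P$ be the space of polynomials in $x$ of degree at most $r$. An
element $H\in\cA$ is determined by the polynomials $H[p]$, $p\in P$, and
$(D_0H)[p]=(H[p])'$. So $H\in\cS$ if and only if $H[p]\in P$ for all
$p\in P$.

The {\em degree} $k$ of a monomial is its total degree in the $u_j$. Its
{\em weight} $w$ is computed by giving weight $1$ to $x$ and weight $r-j$
to $u_j$. A polynomial is {\em homogeneous} if all its monomials have the
same degree and the same weight. The operator $D_0$ keeps the degree and
lowers the weight by one. Therefore $\cS$, like $\cA_m$, is spanned by
homogeneous polynomials.

The first lemma describes the model case in a form suited to counting.
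For other descriptions see \cite{Sv,GKM}.

\begin{lemma}\label{L1}
Let $0\le m\le r$ and
\[
\ell_i=D_0^{m-i}\prod_{q=0}^{i-1}(r-q-xD_0)\,u,\qquad i=0,\ldots,m .
\]
The elements of degree $k$ in $\cS\cap\cA_m$ are exactly the sums
\begin{equation}\label{model}
\sum_{|\alpha|=k}c_\alpha(x)\,\ell_0^{\alpha_0}\cdots\ell_m^{\alpha_m},
\qquad \deg c_\alpha\le r-k(r-m),
\end{equation}
and the polynomials $c_\alpha$ are unique.
\end{lemma}

\proof Moving $D_0^{m-i}$ to the right we get
\[
\ell_i=\prod_{q=0}^{i-1}(r-m+i-q-xD_0)\,u_{m-i}
=\sum_{j=0}^i\kappa_{ij}x^ju_{m-i+j},
\]
with constants $\kappa_{i0}\ne0$ and $\kappa_{ii}=(-1)^i$. This change of
variables is triangular, so $\cA_m=\mathbb R[x,\ell_0,\ldots,\ell_m]$.
Every $H\in\cA_m$ of degree $k$ is thus uniquely a sum
$\sum c_\alpha(x)\ell^\alpha$.

The polynomial $\ell_i[x^e]$ is a multiple of $x^{e-m+i}$. It is zero for
$r-i<e\le r$ and non-zero for $e=r-i$. So $\deg\ell_i[p]\le r-m$ for
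$p\in P$, and the coefficients of $x^{r-m}$ in
$\ell_0[p],\ldots,\ell_m[p]$ are independent linear functions of $p$. If
$H\ne0$, the largest value of $\deg H[p]$ is therefore
$\max_\alpha\deg c_\alpha+k(r-m)$. Requiring it to be at most $r$ gives
(\ref{model}). The lemma is proved.
\vskip 1.5mm

For $m=n\le N-2$ we see that $\dim(\cS\cap\cA_n)=d(N,n)$ and that only the
degrees $k\le\rho$ occur in this space.

Fix $\mu>0$ and call $w+\mu k$ the {\em $\mu$-weight} of a monomial. All
variables have positive $\mu$-weights. Hence a non-zero formal power
series has a {\em leading part}, the polynomial formed by its terms of
least $\mu$-weight.

\begin{lemma}\label{L2}
Let $\nu>0$, and let all terms of the Taylor series of $G$ at the origin
have $\mu$-weight at least $\mu-1+\nu$. Then $\cL-D_0^N$ sends a monomial
of $\mu$-weight $\sigma$ to a series with terms of $\mu$-weight at least
$\sigma-N+\nu$. In particular, leading parts of the Taylor series of
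elements of $S_n(\eta)$ lie in $\cS\cap\cA_n$.
\end{lemma}

\proof The operator $D_0$ changes the $\mu$-weight by $-1$, and
$G\p_{u_r}$ changes it by at least $-1+\nu$. The terms of $G_{u_j}$ have
$\mu$-weight at least $(\mu-1+\nu)-(r-j+\mu)=j-N+\nu$. This gives the
first assertion. The second follows by taking the terms of least
$\mu$-weight in $\cL K=0$. The lemma is proved.
\vskip 1.5mm

\noindent{\sl Proof of Theorem \ref{T1}.} Given $\omega\in\Omega$, subtract
from $u$ the polynomial in $P$ whose jet is $\omega$, and translate $x$.
This moves $\omega$ to the origin. The new coordinates depend smoothly on
$\omega$, and $D_0$ and the $\p_{u_j}$ keep their form. Take
$\mu=\nu=1/2$. Then Lemma \ref{L2} applies to any $G$ at any $\omega$.

We begin with (ii). Let $M$ be an integer not less than any $\mu$-weight
occurring in $\cS\cap\cA_n$, and put $M'=N(M+1)$. Let $E\subset\cA_n$ be
the span of the monomials of $\mu$-weight at most $M'$. To $Q\in E$ assign
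the pair
\[
T_\omega Q=\bigl(\mbox{terms of $Q$ of $\mu$-weight}\le M,\ \
\mbox{terms of $\cL Q$ of $\mu$-weight}\le M'-N\bigr).
\]
The linear map $T_\omega$ is injective. Indeed, if $Q\ne0$ and
$T_\omega Q=0$, then by Lemma \ref{L2} the leading part of $Q$ lies in
$\cS\cap\cA_n$, while its $\mu$-weight exceeds $M$. Moreover, $T_\omega$
acts between fixed finite-dimensional spaces and is continuous in
$\omega$. So $|Q|\le C|T_\omega Q|$ locally uniformly in $\omega$.

Let $K\in S_n(\eta)$, and let $Q$ be the part of its Taylor series at
$\omega$ that lies in $E$. The omitted terms contribute to $\cL K$ only in
$\mu$-weights above $M'-N$. Hence the second component of $T_\omega Q$ is
zero. The variables $x,u_0,\ldots,u_n$ have $\mu$-weights between $1$ and
$N$. Thus the first component involves only derivatives of $K$ of order at
most $M$, whereas $Q$ contains all those of order at most $M+1$.

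Return to the original coordinates, and let $J$ be the vector of all
partial derivatives of $K$ of orders $0,\ldots,M$. We have shown that
$|\nabla J|\le C|J|$ locally in $\Omega$. By Gronwall's inequality the
zero set of $J$ is open. It is also closed, and (ii) follows.

By (ii), $S_n(\eta)$ embeds into the formal power series at a point.
Filtering by $\mu$-weight, we see that its dimension equals that of the
span of the leading parts of its elements. This span lies in
$\cS\cap\cA_n$, which proves the inequality in (i). For $G=0$ we have
$\cS\cap\cA_n\subset S_n(\eta)$, so equality holds.

Finally, let $z$ vanish to order $\rho+1$ at $\varphi^0$. Since
$x,\varphi$ are local coordinates on $\Omega$, (\ref{red}) shows that $K$
vanishes to order $\rho+1$ along the curve traced by the jets of the
solution $f^0(x)=f(t,x,\varphi^0)$. Take $\omega$ on this curve. In the
coordinates centred at $\omega$ we have $f^0=O(x^N)$. So
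$y_j=u_j-\p_x^jf^0$ has the leading part $u_j$, because $N-j>r-j+1/2$.
Written in the variables $x,y_0,\ldots,y_r$, the Taylor series of $K$ has
only terms of degree greater than $\rho$ in $y$. If it were non-zero, its
leading part would have only terms of degree greater than $\rho$ in $u$.
This is impossible in $\cS\cap\cA_n$. So $K=0$ by (ii). The theorem is
proved.

\begin{consequence}
Let $n\le N-2$ and let $\eta$ and its Ansatz be independent of $t$. There
are functions $K^1,\ldots,K^m$ and vector fields $z^1,\ldots,z^m$, with
$m\le d(N,n)$, such that all equations (\ref{ev}) conditionally invariant
under $\eta$, and their reduced systems, are given by
\[
u_t=\sum_{i=1}^m c_i(t)K^i(x,u,\ldots,u_n),\qquad
\dot\varphi=\sum_{i=1}^m c_i(t)z^i(\varphi).
\]
For $N\ge2n+2$ such an equation is determined by the values, for all $t$,
of $Z$ and $\p Z/\p\varphi$ at a single point $\varphi^0$.
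\end{consequence}

Indeed, $G_t=0$ means that $F\in S_n(\eta)$ at every $t$.

\begin{consequence}\label{C2}
Let $n\le N-2$, let $\eta$ be linear and homogeneous in the $u_j$, and let
$\Omega=I\times\mathbb R^N$ with $I$ an interval. Then every
$K\in S_n(\eta)$ is a polynomial of degree at most $\rho$ in
$u_0,\ldots,u_n$.
\end{consequence}

Here $\cL$ preserves the degree, so each term of the Taylor expansion of
$K$ by degree in $u$ lies in $S_n(\eta)$. After subtracting the terms of
degree at most $\rho$ we can apply (iii) at the solution $u=0$. For
$N\ge2n+2$ we get Svirshchevskii's theorem.

\section{Gap theorem}

We now ask which Ans\"atze reduce the largest number of equations. The
variable $t$ stays fixed. A contact transformation multiplies the
characteristic of a symmetry by a non-vanishing function of $x,u,u_1$ and
preserves each order $n\ge1$. So it does not change $\dim S_n(\eta)$.

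\begin{theorem}\label{T2}
Let $n\ge2$, $N\ge2n+4$ and $d=N+(n+1)^2$. If $\dim S_n(\eta)\ge d-1$,
then near each point of $\Omega$ the ODE $\eta=0$ is contact-equivalent to
$u_N=0$. In that case the dimension is locally equal to $d$, and the same
transformation makes all equations $u_t=K$, $K\in S_n(\eta)$, linear.
There is an $\eta$ with $\dim S_n(\eta)=d-2$.
\end{theorem}

We use two published results.

(A) A linear ODE of order $N\ge3$ is brought locally, by a change
$x\to X(x)$, $u\to\lambda(x)u$, to the Laguerre-Forsyth form
$u_N=\sum_{j=3}^Nq_j(x)u_{N-j}$. Its Wilczynski invariants vanish if and
only if such a change brings it to $u_N=0$ (see \cite[Section 2]{Do2}).

(B) For $N\ge7$ the ODE $u_N=G$ is locally contact-equivalent to $u_N=0$
if and only if the Wilczynski invariants of its linearizations along all
solutions vanish and
\begin{equation}\label{doub}
G_{u_ru_r}=G_{u_ru_{r-1}}=G_{u_{r-1}u_{r-1}}=0
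\end{equation}
identically (Doubrov \cite{Do1}; see also \cite[Section 5.1]{Do2}).
\vskip 1.5mm

Write $\p=d/dx$. For $m\le r$ let $\g_m$ be the space of linear
differential operators of order at most $m$, with polynomial coefficients,
that preserve $P$. By Lemma \ref{L1} with $k=1$, the expressions $Au$ with
$A\in\g_m$ are spanned by $x^e\ell_i$, $0\le e,i\le m$. Hence
\begin{equation}\label{lead}
\mbox{the coefficients of $\p^m$ in $\g_m$ are exactly the polynomials of
degree}\le2m .
\end{equation}
An operator $A$ preserving $P$ acts on $\cA$ by the rule
\[
(A\cdot H)[p]=A(H[p])-\frac{d}{d\varepsilon}
H[p+\varepsilon Ap]\Big|_{\varepsilon=0}.
\]
Writing $p=\sum c_ix^i$ we have $\cA=\mathbb R[x,c_0,\ldots,c_r]$, where
$c_i$ has degree $1$ and weight $r-i$. In these variables $D_0=\p_x$, so
$D_0$ is surjective. The first term of $A\cdot H$ acts on $x$, and the
second is the natural action on functions of $c$. Therefore the rule is a
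Lie algebra representation, and it preserves $\cS$.

Put $H_*[p]=\sum H_{u_i}[p]\,\p^i$. Differentiating the rule in $p$ we get
the following equality of operators on $P$:
\[
(A\cdot H)_*[p]=\bigl[A,H_*[p]\bigr]-\frac{d}{d\varepsilon}
H_*[p+\varepsilon Ap]\Big|_{\varepsilon=0}.
\]
An operator of order at most $r$ is determined by its action on $P$. Let
$A=a\p^j+\ldots\in\g_j$ and $H\in\cA_m$, where $j\ge1$ and $j+m-1\le r$.
It follows that $A\cdot H\in\cA_{j+m-1}$ and, if $j\ge2$,
\begin{equation}\label{symb}
\frac{\p(A\cdot H)}{\p u_{j+m-1}}=j\,aD_0h-m\,a'h,\qquad h=H_{u_m}.
\end{equation}

\begin{lemma}\label{L3}
Let $1\le n\le N-2$. Let $H\notin\cA_1+\cS$ be homogeneous of degree $k$
and weight $w\ne(k+1)r/2$. Suppose that either $k=1$, or $k=2$ and
$N\ge2n+4$. Then the linear map
\begin{equation}\label{obs}
\g_n\to\cA/(\cA_n+\cS),\qquad A\mapsto A\cdot H
\end{equation}
has rank at least two.
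\end{lemma}

\proof Suppose first that $H\notin\cA_n+\cS$. The operators
\[
J_-=\p,\qquad J_0=x\p-r/2,\qquad J_+=x^2\p-rx
\]
lie in $\g_1$. They preserve $\cA_n+\cS$ and so act on the quotient. A
computation on monomials in $x,c_i$ gives $J_0\cdot H=(w-(k+1)r/2)H$,
which is non-zero in the quotient. Since $[J_-,J_+]=2J_0$, at least one of
$J_\pm\cdot H$ is non-zero there too. Its weight is $w\pm1$, so it is
independent of $J_0\cdot H$.

Now let $H\in\cA_n+\cS$. Take the least $m$ with $H\in\cA_m+\cS$; then
$2\le m\le n$. Subtracting a homogeneous element of $\cS$ does not change
(\ref{obs}). So we may assume $H\in\cA_m$, with $h=H_{u_m}\ne0$. Put
$j=n+2-m$, so that $2\le j\le n$. Let $A=a\p^j+\ldots\in\g_j$ lie in the
kernel of (\ref{obs}). Since $A\cdot H\in\cA_{n+1}$, formula (\ref{symb})
gives
\begin{equation}\label{cond}
j\,aD_0h-m\,a'h=\p S/\p u_{n+1}
\end{equation}
for some $S\in\cS\cap\cA_{n+1}$ of degree $k$.

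Let $k=2$. Then $r-2(r-n-1)=2n+3-N<0$, so $S=0$ by Lemma \ref{L1}. Choose
$p$ with $h[p]\ne0$. Then (\ref{cond}) becomes a first-order linear
homogeneous ODE for $a$, which confines $a$ to a space of dimension at
most one. By (\ref{lead}) the rank is at least $2j$.

Let $k=1$. Then $h=cx^e$ with $c\ne0$. If $e\le2m$, then (\ref{lead})
lets us lower the order of $H$ by subtracting an element of $\cS$,
contrary to the choice of $m$. So $e>2m$. By (\ref{lead}) there are
operators in $\g_j$ with $a=x^i$ for $i=2j-1$ and $i=2j$. For them the
left-hand side of (\ref{cond}) is $c(je-mi)x^{i+e-1}$. These are non-zero
monomials of distinct degrees, both at least $2j+2m-1=2n+3$. By
(\ref{lead}) the right-hand side has degree at most $2n+2$. Hence
(\ref{obs}) is injective on the span of these two operators. The lemma is
proved.

\begin{lemma}\label{L4}
Let $\mu>0$ be irrational. Suppose that the leading part $G_0$ of $G$ at
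the origin has $\mu$-weight $\mu-1+\nu$ with $\nu>0$, and that
$G_0=D_0^NH$, where $H$ satisfies the conditions of Lemma \ref{L3}. Then
$\dim S_n(\eta)\le d(N,n)-2$.
\end{lemma}

\proof As $\mu$ is irrational, all leading parts are homogeneous. By
Theorem~\ref{T1}(ii) and Lemma \ref{L2}, the leading parts of elements of
$S_n(\eta)$ span a subspace of $\cS\cap\cA_n$ of dimension
$\dim S_n(\eta)$. In view of Lemma \ref{L3}, it suffices to prove that $A$
lies in the kernel of (\ref{obs}) whenever $Au$ is the leading part of
some $K\in S_n(\eta)$.

The operator $\p^NA$ annihilates $P$. Hence $\p^NA=B\p^N$ for a
differential operator $B$ with polynomial coefficients. Since $D^Nu=G$, we
have
\[
\cL(Au)=B(D)G-\sum_iG_{u_i}D^i(Au),
\]
where $B(D)$ is $B$ with $\p$ replaced by $D$. Let $\sigma$ be the
$\mu$-weight of $Au$. The part of $\cL(Au)$ of $\mu$-weight $\sigma-N+\nu$
is obtained on replacing $G$ by $G_0$ and $D$ by $D_0$. Its value on
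$p\in P$ is
\[
B\p^N(H[p])-\frac{d}{d\varepsilon}\p^N\bigl(H[p+\varepsilon Ap]\bigr)
\Big|_{\varepsilon=0}=\p^N\bigl((A\cdot H)[p]\bigr).
\]
By Lemma \ref{L2}, the only other contribution to $\cL K$ in this
$\mu$-weight is $D_0^NK'$, where $K'\in\cA_n$ is the part of $K$ of
$\mu$-weight $\sigma+\nu$. Thus $A\cdot H+K'\in\cS$. The lemma is proved.
\vskip 1.5mm

\noindent{\sl Proof of Theorem \ref{T2}.} Suppose that
$\dim S_n(\eta)\ge d-1$. By Theorem \ref{T1}(ii) this remains true on every
smaller domain. Fix an irrational $\mu>N$. We check the conditions of (B).

Take a solution $f^0$ of $\eta=0$. By (A), a local change of variables
\begin{equation}\label{ch}
x\to X(x),\qquad u\to\lambda(x)\bigl(u-f^0(x)\bigr)
\end{equation}
brings $G$ to the form
\[
G=\sum_{j=3}^Nq_j(x)u_{N-j}+\mbox{terms of degree at least two}.
\]
Suppose that some $q_j$ is not identically zero. Take the least such $j$,
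and translate $x$ so that $q_j(0)\ne0$. Since $j-1<\mu$, the leading part
of $G$ is $G_0=q_j(0)u_{N-j}$, and $\nu=j$. Write $G_0=D_0^NH$ with $H$
homogeneous. Its degree is $1$ and its weight is $r+j\ne r$.

If $H\in\cA_1+\cS$, then $G_0=D_0^N(\beta x^ju+\gamma x^{j+1}u_1)$ with
constant $\beta,\gamma$. As $j\ge3$, the coefficients of $u_{N-1}$ and
$u_{N-2}$ on the right must vanish. This gives
\[
2\beta+(N-1)(j+1)\gamma=0,\qquad 3\beta+(N-2)(j+1)\gamma=0 .
\]
Then $\beta=\gamma=0$, which is impossible. So $H\notin\cA_1+\cS$, and
Lemma \ref{L4} contradicts our assumption. Consequently all $q_j$ vanish,
and so do the Wilczynski invariants along every solution.

Next suppose that (\ref{doub}) fails at some point. Apply (\ref{ch}) with
$f^0$ the solution through this point, and make the point the origin. Now
$G$ has no terms of degree $0$ or $1$. The change (\ref{ch}) is affine and
triangular in $u_0,\ldots,u_N$. It preserves the plane spanned by
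$\p_{u_{r-1}},\p_{u_r}$, multiplies $G$ by a non-vanishing function of
$x$, and adds to it an affine function of the $u_i$. Hence (\ref{doub})
still fails at the origin. The Taylor series of $G$ therefore contains one
of the monomials $u_r^2$, $u_ru_{r-1}$, $u_{r-1}^2$.

Since $\mu>2$, the leading part $G_0$ has degree $2$ and weight at most
$2$, and $\nu>0$. Thus $G_0=D_0^NH$, where $H$ is homogeneous of degree
$2$ and weight $w\le r+3$. As $r\ge2n+3\ge7$, we have $w<3r/2$ and
$w<2r-2$. Monomials of degree $2$ in $\cA_1$ have weight at least $2r-2$,
and $H\notin\cS$. So $H\notin\cA_1+\cS$, and Lemma \ref{L4} again gives a
contradiction.

By (B) the ODE is locally contact-equivalent to $u_N=0$. For the latter,
$S_n=\cS\cap\cA_n$ has dimension $d$ and consists of functions affine in
the $u_i$, because $\rho=1$.

It remains to realize the value $d-2$. We use a space of monomials known
from \cite{PoT}. Let $\Lambda=\{0,2,3,\ldots,N\}$, let $U$ be the span of
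the $x^e$ with $e\in\Lambda$, and put
\[
\eta=x^{-N}\prod_{e\in\Lambda}(x\p-e)\,u,\qquad x>0 .
\]
By Consequence \ref{C2}, $S_n(\eta)$ consists of the functions $v(x)+Au$,
where $v\in U$ and $A$ is a linear operator of order at most $n$
preserving $U$. The space of these operators embeds into $\mathrm{End}\,U$
and is stable under commutation with $x\p$. So it is spanned by operators
$x^iq(x\p)$, where $i$ is an integer and $q$ is a polynomial of degree at
most $n$.

Such an operator preserves $U$ if and only if $q(e)=0$ for every
$e\in\Lambda$ with $e+i\notin\Lambda$. The number of these $e$ is $0$ for
$i=0$, is $2$ for $|i|=1$, is $|i|$ for $2\le|i|\le n$, and exceeds $n$
otherwise. Hence
\[
\dim S_n(\eta)=N+(n+1)+2(n-1)+2\sum_{i=2}^n(n+1-i)=d-2 .
\]
The theorem is proved.
\vskip 1.5mm

The part of the proof dealing with the $q_j$ used only the case $k=1$ of
Lemma \ref{L3}. It therefore holds in a wider range.

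\begin{consequence}\label{C3}
Let $1\le n\le N-2$ and $\dim S_n(\eta)\ge d(N,n)-1$. Then the
linearization of $\eta=0$ along each solution is locally equivalent to
$u_N=0$. In particular, a linear ODE attains the bound locally if and only
if it is equivalent to $u_N=0$.
\end{consequence}

\section{Some examples}

{\it Example 1.} Let $n=2$. An Ansatz with three unknown functions reduces
a family of second-order equations depending on arbitrary functions. By
Theorem~\ref{T1}, for an Ansatz of any form with $N\ge4$ functions the
number of parameters is at most
\[
35\quad(N=4),\qquad 20\quad(N=5),\qquad N+9\quad(N\ge6).
\]
For $N\ge8$ it is at most $N+7$, unless the Ansatz is locally
contact-equivalent to the polynomial one. For $\eta=u_5$ the family is
given by (\ref{model}) with $k\le2$ and
\[
\ell_0=u_2,\qquad \ell_1=3u_1-xu_2,\qquad \ell_2=12u-6xu_1+x^2u_2 .
\]
It includes $\ell_0\ell_2-\ell_1^2=12uu_2-9u_1^2$, the operator of the
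well-known diffusion equation with quartic polynomial solutions \cite{GS}.
\vskip 1.5mm

\noindent{\it Example 2.} Theorem \ref{T1} can be used to bound the order
of a conditional symmetry without assuming anything about its form. Let
\[
F=u_n+\tilde F(x,u,\ldots,u_{n-1}),\quad n\ge2,\qquad
\Phi=\Phi(x,u,u_1).
\]
Suppose that $\Phi_{u_1u_1}$ or $\Phi_{uu_1}$ is not identically zero in
the domain considered. We claim that {\it the equations $u_t=F$ and
$u_t=F+\Phi$ have no common conditional symmetry (\ref{eta}) of order
$N\ge n+2$.} Here $\eta$ may depend on $t$.

Let $D_x$ be the total derivative, and put
$X_K=\sum_j(D_x^jK)\p_{u_j}$ and $[\Phi,K]=X_\Phi K-X_K\Phi$. If $\eta$ is
a common symmetry, then $\p_t+X_F$ and $X_\Phi$ are tangent to the
manifold $D_x^j\eta=0$, $j\ge0$. So are their commutators. Put $F_0=F$ and
$F_{k+1}=[\Phi,F_k]$. Then $X_{F_k}$ is tangent to this manifold for
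$k\ge1$.

For the linearization $K_*=\sum_j K_{u_j}D_x^j$ one has
\[
[\Phi,K]_*=[K_*,\Phi_*]+X_\Phi(K_*)-X_K(\Phi_*).
\]
Hence all $F_k$ have order at most $n$, and $F_k\in S_n(\eta)$ for $k\ge1$
at each $t$. With $b=\Phi_{u_1}$, the same formula shows that the
coefficients $a_k=\p F_k/\p u_n$ obey
\[
a_0=1,\qquad a_{k+1}=Ya_k+n(D_xb)\,a_k,
\]
where $Y=X_\Phi-bD_x$. On functions of $x,u,u_1,u_2$ this field is
\[
Y=-b\p_x+(\Phi-bu_1)\p_u+(\Phi_x+\Phi_uu_1)\p_{u_1}
+(\Phi_{u_1u_1}u_2^2+\ldots)\p_{u_2},
\]
the dots being affine in $u_2$.

If $\Phi_{u_1u_1}\not\equiv0$, then by induction $a_k$ is a polynomial of
degree $k$ in $u_2$ with leading coefficient
$n(n+1)\cdots(n+k-1)\Phi_{u_1u_1}^k$. Otherwise, locally
$\Phi=b(x,u)u_1+g(x,u)$, and we may take $b_u\ne0$. Then $a_k$ is a
polynomial of degree $k$ in $u_1$ with leading coefficient
$n(n+1)\cdots(n+k-1)b_u^k$. In both cases the $F_k$ are linearly
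independent. This contradicts Theorem \ref{T1} and proves the claim.

Now let $\alpha(t)$ be non-constant. A time-independent conditional
symmetry of the equation
\[
u_t=F+\alpha(t)\Phi
\]
is admitted by both $u_t=F$ and $u_t=F+\Phi$, since the invariance
condition is linear in the right-hand side and holds at each $t$. So its
order is at most $n+1$. For $u_t=u_{xxx}+\alpha(t)uu_x$ we get $N\le4$.
For constant $\alpha$, by contrast, the stationary higher KdV equations
give arbitrarily large $N$.
\vskip 1.5mm

\noindent{\it Example 3.} Consider the nonlinear heat equation
\begin{equation}\label{heat}
u_t=u_{xx}+\alpha(t)R(u,u_x),
\end{equation}
where $\alpha$ is not constant and $R$ is not affine in the domain
considered. Then {\it every time-independent conditional symmetry
(\ref{eta}) of Eq.(\ref{heat}) has order $N\le3$.}

If $R_{u_1}$ is not constant, this is Example 2. Otherwise, on a suitable
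open set, $R=bu_1+g(u)$ with constant $b$ and $g''\ne0$. Both $u_2$ and
$R$ are symmetries of the ODE $\eta=0$, and hence so is
$[R,u_2]=g''(u)u_1^2$. Example 2 now applies with $\Phi=g''(u)u_1^2$.

The bound is attained. The Ansatz
$u=\varphi_1+\varphi_2\cos x+\varphi_3\sin x$, used in \cite{Zh} for
constant $\alpha$, reduces (\ref{heat}) with $R=u_x^2+u^2$ to
\[
\dot\varphi_1=\alpha(\varphi_1^2+\varphi_2^2+\varphi_3^2),\qquad
\dot\varphi_2=(2\alpha\varphi_1-1)\varphi_2,\qquad
\dot\varphi_3=(2\alpha\varphi_1-1)\varphi_3 .
\]
For non-constant $\alpha$ it thus has the largest possible number of
unknown functions among all time-independent Ans\"atze, linear or not.

\section{Conclusion}

For $N\le n+1$ the reduction theorem puts no restriction on the reduced
system \cite{Se2}. We have shown that for $N\ge n+2$ the systems which can
arise from one Ansatz form, at each moment, a family of dimension at most
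$d(N,n)$. This bound is sharp for every such pair $N,n$.

The extremal Ans\"atze have been determined here only for $N\ge2n+4$ and,
among linear ones, for all $N$. For $n\ge2$ and $n+2\le N\le2n+3$,
Consequence~\ref{C3} gives a necessary condition. We have not decided
whether an ODE that is not contact-equivalent to $u_N=0$ can attain the
bound in this range.

\end{document}
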